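\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref,fullpage}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{propn}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\CR}{CR}
\DeclareMathOperator{\SLE}{SLE}
\DeclareMathOperator{\CLE}{CLE}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Area}{Area}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\cC}{\mathcal C}
\newcommand{\cX}{\mathcal X}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ft}{\mathfrak t}
\newcommand{\QD}{\mathrm{QD}}
\newcommand{\LF}{\mathrm{LF}}
\newcommand{\Gf}{G^{\mathrm{free}}}

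\title{The exact quantum length of non-simple SLE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\kappa\in(4,8)$. We prove that the Gaussian multiplicative chaos of parameter $\sqrt\kappa/2$ on the one-sided conformal Minkowski content of an $\SLE_\kappa$ curve equals its quantum natural time, obtained by counting the bubbles on either side, multiplied by
\[
\frac{4\pi}{(\kappa-4)(1-\kappa/8)}\Big(\frac{\Gamma(1-4/\kappa)}{2\pi}\Big)^{\kappa/4}.
\]
Together with the theorem of Powell and Sep\'ulveda for $\kappa\le4$, this determines the quantum length exactly for every $\kappa\in(0,8)$. The method also applies to the $\CLE_\kappa$ carpet for $\kappa\in(8/3,4)$, where it constructs a conformal Minkowski content and identifies the natural quantum measure as an explicit multiple of a chaos on it.
\end{abstract}
\maketitle

\section{Introduction}

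Sheffield's quantum zipper \cite{She} and the mating-of-trees theory of Duplantier, Miller and Sheffield \cite{DMS} describe how Schramm--Loewner evolutions (SLE) cut Liouville quantum gravity (LQG) surfaces into independent pieces. Both need a notion of length for an $\SLE_\kappa$ curve $\eta$, measured with an independent Gaussian free field (GFF). When $\kappa<4$, this is the $\sqrt\kappa$-LQG boundary length of either side of the curve. When $\kappa\in(4,8)$, the matching LQG parameter is $\gamma=4/\sqrt\kappa$, and the curve cuts out countably many bubbles whose boundary lengths have an infinite sum. Length is then defined by counting. The number of bubbles with boundary length at least $\eps$ grows like $\eps^{-\kappa/4}$, and the coefficient is called the \emph{quantum natural time}, or generalised quantum length.

A second way to measure $\eta$ is to form a Gaussian multiplicative chaos on its Minkowski content, which was constructed by Lawler and Rezaei \cite{LR}. For $\kappa<4$, Benoist \cite{Ben} showed that the two notions agree up to an unknown constant; see \cite{HP,MaS} for $\kappa=4$. Powell and Sep\'ulveda \cite{PS} gave a direct proof for $\kappa\in(0,4]$ and found the constant, when the content is defined with the conformal radius and from one side only. It is $2(4-\kappa)^{-1}(1-\kappa/8)^{-1}$ for $\kappa<4$, and $2$ for $\kappa=4$.

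For $\kappa\in(4,8)$, the closest result we know of is due to Miller and Schoug \cite{MiS}. They average the quantum natural time over the field, correct by a power of the conformal radius, and show that the outcome is a multiple of the Minkowski content. Their proof goes through a uniqueness theorem and leaves the multiple undetermined.

In this article we extend the exact identity of \cite{PS} to the whole non-simple phase. The constant is not the analytic continuation of the one for simple curves. It depends on the geometry inside the bubbles, and we obtain it from the Fyodorov--Bouchaud formula, proved by Remy \cite{Remy}. Unlike \cite{PS}, we use as an input the fact, from \cite{DMS}, that the bubbles are quantum disks.

\subsection{Results}
Let $\kappa\in(4,8)$, let $d=1+\kappa/8$, and let $\eta$ be an $\SLE_\kappa$ from $0$ to $\infty$ in $\HH$, parametrised by half-plane capacity. Its Minkowski content is the almost sure vague limit
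\[
\hat m_\eta=\lim_{u\to0}\hat m^u_\eta,\qquad \hat m_\eta^u(dz):=u^{d-2}\1_{\dist(z,\eta)\le u}\,dz .
\]
The \emph{bubbles} are the connected components of $\HH\setminus\eta$. Each bubble $U$ is disconnected from $\infty$ at a finite time $T_U$, on the left or on the right of the curve. We write $\cU^L$ and $\cU^R$ for the two families. For $q\in\{L,R\}$, let $A^q(z)$ be the event that $z$ lies in a bubble of $\cU^q$. Let $\CR(z)$ be the conformal radius, seen from $z$, of the bubble containing $z$.

\begin{thm}\label{T:mink}
Let $\kappa\in(4,8)$ and $q\in\{L,R\}$, and set
\[
m_\eta^{q,u}(dz):=u^{d-2}\1_{\CR(z)<u}\1_{A^q(z)}\,dz .
\]
For every $f\in C_c(\HH)$, we have $m^{q,u}_\eta(f)\to m_\eta(f)$ in $L^1$ as $u\to0$. Here $m_\eta:=k_\kappa\hat m_\eta$, and the constant $k_\kappa$, defined in \eqref{e:euclid}, does not depend on $q$.
\end{thm}

Let $h$ be a free boundary GFF on $\HH$, independent of $\eta$, and let $h_\eps$ be its circle average. For a measure $\fm$ on $\HH$, write
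\begin{equation}\label{e:gmc}
\mu^a_h[\fm](dz):=\lim_{\eps\to0}\eps^{a^2/2}e^{ah_\eps(z)}\fm(dz).
\end{equation}
Let $\ell_h(U)$ be the $\gamma$-LQG boundary length of a bubble $U$, where $\gamma=4/\sqrt\kappa$, and set
\[
N^q_\eps(r,s):=\#\{U\in\cU^q:\ T_U\in[r,s],\ \ell_h(U)\ge\eps\}.
\]
All normalisations are those of \cite{PS}, and are recalled in Section \ref{s:prelim}. Throughout, $\Gamma$ denotes Euler's function. Our main result is the following.

\begin{thm}\label{T:main}
Let $\kappa\in(4,8)$. Almost surely, for all $0<r<s<\infty$,
\begin{equation}\label{e:main}
\mu_h^{\sqrt\kappa/2}[m_\eta]\big(\eta([r,s])\big)
=C_\kappa\lim_{\eps\to0}\eps^{\kappa/4}N^L_\eps(r,s)
=C_\kappa\lim_{\eps\to0}\eps^{\kappa/4}N^R_\eps(r,s),
\end{equation}
where
\[
C_\kappa=\frac{4\pi}{(\kappa-4)(1-\kappa/8)}\Big(\frac{\Gamma(1-4/\kappa)}{2\pi}\Big)^{\kappa/4}.
\]
\end{thm}

For the percolation interface this gives $C_6=2\sqrt{2/\pi}\,\Gamma(1/3)^{3/2}$. As in \cite{PS}, the constant $k_\kappa$ relating conformal and Euclidean contents is not explicit, and it does not enter \eqref{e:main}.

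The method is not restricted to curves. Let $\cC$ be the carpet of a non-nested $\CLE_\kappa$ in $\HH$, with $\kappa\in(8/3,4)$. Let $\cU$ be the family of domains enclosed by the loops, and choose a point $z_U$ in each $U\in\cU$. Define $\CR(z)$ as before, and define $\ell_h(U)$ with $\gamma=\sqrt\kappa$, where $h$ is independent of $\cC$.

\begin{thm}\label{T:cle}
Let $\kappa\in(8/3,4)$, $d=1+\frac2\kappa+\frac{3\kappa}{32}$ and $\alpha=\frac2{\sqrt\kappa}+\frac{\sqrt\kappa}4$. The limit
\[
m_{\cC}(dz):=\lim_{\delta\to0}\frac{\delta}{2-d}\CR(z)^{d-2+\delta}\,dz
\]
exists in probability for the vague topology on $\HH$, and is non-trivial. Almost surely, in the same topology,
\[
\mu^\alpha_h[m_\cC]=C'_\kappa\lim_{\eps\to0}\eps^{4/\kappa+1/2}\sum_{U\in\cU:\ \ell_h(U)\ge\eps}\boldsymbol\delta_{z_U},
\]
where
\[
C'_\kappa=\frac{\kappa^2(8+\kappa)\,\Gamma(1-\kappa/8)}{(8-\kappa)(3\kappa-8)(4-\kappa)}\Big(\frac{\Gamma(1-\kappa/4)}{2\pi}\Big)^{4/\kappa-1/2}.
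\]
\end{thm}

The limit of counting measures is, up to normalisation, the natural LQG measure on the carpet of Miller, Sheffield and Werner \cite{MSW}. It is used in \cite{MiS} to construct the conformally covariant measure on the carpet. For $\kappa\in(4,8)$, Miller and Yuan \cite{MY} proved that the CLE gasket has a Euclidean Minkowski content. Our measure $m_\cC$ is a content in a weaker, averaged sense; see \eqref{e:abel}.

\subsection{Idea of proof}
We start from the device of \cite{PS}, which in turn builds on \cite{ALS,SSV}. One approximates the content by $\delta\CR(z)^{d-2+\delta}dz$, and moves the chaos parameter $a$ with $\delta$ so that the approximate chaos is unchanged by LQG changes of coordinates. In \cite{PS} one then unzips the curve, and the mass concentrates on the real line. For $\kappa>4$ every single bubble has a vanishing share of the mass, and we argue as follows.
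\begin{enumerate}
\item We prove Theorem \ref{T:mink} by writing $m^{q,u}_\eta-k_\kappa\hat m^u_\eta$ as a martingale with small increments, up to a small error. This uses the Doob--Meyer description of the content from \cite{LS}, and needs no new two-point estimate.
\item The approximate chaos of a bubble is $\delta X_a$, where $X_a$ depends only on the bubble as a quantum surface. We compute the mean of $X_a$ for a quantum disk. The tool is the uniform embedding of \cite{AHS}, used in a similar way to \cite{ARS,ACSW}.
\item A law of large numbers over the bubbles turns $\delta\sum X_a$ into this mean times the quantum natural time.
\end{enumerate}

Section \ref{s:prelim} collects the results that we quote. Steps (1), (2) and (3) are carried out in Sections \ref{s:mink}, \ref{s:disk} and \ref{s:main}. Section \ref{s:cle} treats the carpet.

\section{Preliminaries}\label{s:prelim}

\subsection{Free boundary Gaussian free field}
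Write $|z|_+=\max(|z|,1)$ and $\D_+=\D\cap\HH$. The field $h$ is centred Gaussian with covariance
\[
\Gf(z,w)=-\log|z-w|-\log|z-\bar w|+2\log|z|_++2\log|w|_+ .
\]
Its average on the upper unit semicircle is zero. For $\lambda>0$, the field $h(\lambda\,\cdot)$ minus its average on that semicircle has the law of $h$.

\subsection{Gaussian multiplicative chaos}
Let $\beta\in(0,2)$. We say that a family of random measures on $\HH$ satisfies $(\mathcal E_\beta)$ if, for each compact $S\subset\HH$, the energies
\[
\E\iint_{S\times S}|z-w|^{-\beta}\fm(dz)\fm(dw)
\]
are bounded over the family. Suppose that $\fm$ is independent of $h$ and satisfies $(\mathcal E_\beta)$, and that $0<a<\sqrt{2\beta}$. Then \eqref{e:gmc} exists in probability, vaguely on $\HH$ \cite{Ber}, and
\begin{equation}\label{e:mean}
\E\big[\mu^a_h[\fm](dz)\mid\fm\big]=(2\Im z)^{-a^2/2}|z|_+^{2a^2}\,\fm(dz).
\end{equation}
We use the same notation for other fields $\phi$, and write $\mu_\phi^a$ when $\fm$ is Lebesgue measure. Adding a continuous function $F$ to the field multiplies the chaos by $e^{aF}$.

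\begin{lemma}\label{L:cont}
Let $(\fm_n)$ be independent of $h$ and satisfy $(\mathcal E_\beta)$, and let $a_n\to a\in(0,\sqrt{2\beta})$. Let $f_n\to f$ uniformly, where the $f_n$ are deterministic, continuous and supported in one compact subset of $\HH$.
\begin{enumerate}[(i)]
\item If $\fm_n\to\fm$ vaguely in probability, then $\mu_h^{a_n}[\fm_n](f_n)\to\mu^a_h[\fm](f)$ in $L^1$.
\item In any case, the variables $\mu_h^{a_n}[\fm_n](f_n)$, for $n$ large, are uniformly integrable.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), we multiply the measures by a cutoff and pass to an almost surely convergent subsequence. By \eqref{e:mean} we may take $f_n=f$. By \cite[Lemma 4.3]{PS} (see also \cite[Appendix A]{GHSS}), the $\eps$-regularised chaos integrals converge in $L^1$ as $\eps\to0$, uniformly in $n$ and in the parameter, provided that the parameter stays below some $\hat a<\sqrt{2\beta}$. For fixed $\eps$, the regularised integrals are bounded in $L^2$ and converge in probability as $n\to\infty$. This gives (i).

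For (ii), the sequence $(\fm_n)$ is tight. By Skorokhod's theorem and (i), every subsequence has a further subsequence along which copies of our variables converge in $L^1$.
\end{proof}

In Theorem \ref{T:main} we will have $a^2<\beta$. The uniform approximation quoted above is then the usual second moment computation.

Fix $\gamma\in(0,2)$ and set
\[
Q=\frac2\gamma+\frac\gamma2,\qquad \Delta(a)=aQ-\frac{a^2}2 .
\]
A quantum surface is a pair $(D,\phi)$, considered up to the changes of coordinates
\[
(D,\phi)\mapsto(\psi^{-1}(D),\ \phi\circ\psi+Q\log|\psi'|),\qquad \psi\text{ conformal}.
\]
Its boundary length $\ell_\phi(D)$ is the total mass of $\nu_{\phi}=\lim_{\eps\to0}\eps^{\gamma^2/4}e^{\gamma\phi_\eps(x)/2}dx$, computed after mapping $D$ to $\HH$. Here $\phi_\eps$ is the semicircle average.

For $D$ simply connected and $a\in(0,2)$, define
\begin{equation}\label{e:X}
\cX_a^{D,\phi}(dz):=\CR(z,D)^{\Delta(a)-2}\mu^a_\phi(dz),\qquad X_a(D,\phi):=\cX^{D,\phi}_a(D).
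\end{equation}
If $\tilde\phi=\phi\circ\psi+Q\log|\psi'|$, then the pull-back of $\mu^a_\phi$ by $\psi$ is $|\psi'|^{2-\Delta(a)}\mu^a_{\tilde\phi}$. This is the coordinate change rule of \cite{DS} for the parameter $a$, and by \cite{ShW} it holds for all $\psi$ simultaneously. The factor cancels against that of the conformal radius. Hence $\cX_a$ is transported by changes of coordinates, and $X_a$ is a function of the quantum surface. Note that $X_\gamma$ is the quantum area. Adding a constant $c$ to the field multiplies $X_a$ by $e^{ac}$ and lengths by $e^{\gamma c/2}$.

\subsection{SLE}
Let $\kappa\in(4,8)$. We write $g_t$, $W_t$ and $K_t$ for the Loewner maps, driving function and hulls of $\eta$. Let $H_t=\HH\setminus K_t$, let $(\cF_t)$ be the filtration of $\eta$, and let $T_z$ be the swallowing time of $z$. A point $z$ is on the left if $\arg(g_t(z)-W_t)\to\pi$ as $t\uparrow T_z$, and on the right if the limit is $0$. Almost surely $\eta$ has zero area, $0\notin\overline{H_t}$ for all $t>0$, and $\dist(0,H_t)\to\infty$ as $t\to\infty$ \cite{RS}.

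Set $c^*_\kappa=2\big(\int_0^\pi\sin^{8/\kappa}\theta\,d\theta\big)^{-1}$ and
\[
G(z)=c_\kappa^*(2\Im z)^{d-2}(\sin\arg z)^{8/\kappa-1},\qquad G_t(z)=|g_t'(z)|^{2-d}G(g_t(z)-W_t).
\]
The process $G_t(z)\1_{t<T_z}$ is a supermartingale. Put $\rho_t(z)=\dist(z,\partial H_t)$. We use the following three facts, in which $S\subset\HH$ is compact.

First, by \cite[Theorems 2.3 and 2.4]{LR} and the Markov property, there are $k_\kappa,b>0$ such that, for $z\in H_t$ with $\rho_t(z)\ge2u$,
\begin{equation}\label{e:euclid}
k_\kappa\,u^{d-2}\,\P(\dist(z,\eta)\le u\mid\cF_t)=\tfrac12G_t(z)\big(1+O((u/\rho_t(z))^b)\big).
\end{equation}

Second, by \cite[Section 2.4]{LR} or \cite[Theorem 1.1]{RZ}, for $z,w\in S$ and all $u,v>0$,
\begin{equation}\label{e:twopoint}
\P(\dist(z,\eta)\le u,\ \dist(w,\eta)\le v)\le C_S(uv)^{2-d}|z-w|^{d-2}.
\end{equation}
In particular, $\hat m^u_\eta(S)$ is bounded in $L^2$.

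Third, by \cite[Theorem 1.1 and Section 3]{LR}, there is a continuous increasing process $\Theta$ such that, almost surely, for all $s<t$,
\begin{equation}\label{e:theta}
\Theta_t-\Theta_s=\hat m_\eta(\eta([s,t]))=\lim_{u\to0}u^{d-2}\Area\{z:\dist(z,\eta([s,t]))\le u\}.
\end{equation}

\subsection{Quantum disks and their coupling with SLE and CLE}
Let $\QD$ be the infinite measure on unmarked quantum disks of \cite{DMS}. Up to a constant,
\[
\QD=\int_0^\infty\ell^{-2-4/\gamma^2}\QD(\ell)^\#\,d\ell,
\]
where $\QD(\ell)^\#$ is the law of the quantum disk of boundary length $\ell$. It is obtained from $\QD(1)^\#$ by adding $\frac2\gamma\log\ell$ to the field. Let $\LF$ be the law of $h-2Q\log|\cdot|_++c$, where $c$ is sampled independently from $e^{-Qc}dc$. We need three results.

\begin{enumerate}[(Q1)]
\item \cite[Theorem 1.2]{AHS}. Embed a sample of $\QD$ in $\HH$, and change coordinates by an automorphism of $\HH$ sampled from Haar measure. The resulting field has law a constant times $\LF$.
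\item \cite{Remy}, in the half-plane form of \cite[Section 2]{ARS}. Let $a\in(\gamma/2,Q)$, and let $N_z$ be the boundary length of $\HH$ for the field $h-2Q\log|\cdot|_++a\Gf(\cdot,z)$. Then
\[
\E\big[N_i^{\frac2\gamma(Q-a)}\big]=\Big(\frac{2^{-\gamma a/2}\,2\pi}{\Gamma(1-\gamma^2/4)}\Big)^{\frac2\gamma(Q-a)}\Gamma\Big(\frac{\gamma a}2-\frac{\gamma^2}4\Big).
\]
\item \cite{AG} and \cite[Theorems 1.2 and 1.3]{ARS}. Under $\QD(1)^\#$, the area is inverse gamma with shape $4/\gamma^2$ and scale $(4\sin\frac{\pi\gamma^2}4)^{-1}$. Its mean is therefore $\gamma^2/\big(4(4-\gamma^2)\sin\frac{\pi\gamma^2}4\big)$.
\end{enumerate}

The next statement is contained in \cite[Theorems 1.15 and 1.18, Corollary 1.19]{DMS}, in the numbering of the arXiv version.

\begin{thm}[\cite{DMS}]\label{T:dms}
Let $\kappa\in(4,8)$, $\gamma=4/\sqrt\kappa$ and $p=\kappa/4$. Let $\phi$ be the circle average embedding of a quantum wedge of weight $3\gamma^2/2-2$, independent of $\eta$. Thus $\phi|_{\D_+}$ has the law of $(h-(\frac4\gamma-\frac\gamma2)\log|\cdot|)|_{\D_+}$. For each $q\in\{L,R\}$ there is a random increasing homeomorphism $\ft$ of $[0,\infty)$, the quantum natural time, with the following properties.
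\begin{enumerate}[(a)]
\item The pairs $(\ft(T_U),\ell_\phi(U))$, $U\in\cU^q$, form a Poisson point process of intensity $dt\otimes p\,\ell^{-1-p}d\ell$.
\item Given this process, the surfaces $(U,\phi)$ are independent, with laws $\QD(\ell_\phi(U))^\#$.
\item The set $\{t:\eta(t)\in\R\}$ has zero $d\ft$-measure.
\end{enumerate}
\end{thm}

Property (c) holds because, at such times, one of the two $p$-stable boundary length processes is at its running infimum. The clocks for $q=L$ and $q=R$ coincide by \cite{DMS}, but we will not use this.

The corresponding statement for CLE combines \cite{MSW,BBCK,CCM}. It can be found in \cite[Section 4.1]{ACSW}.

\begin{thm}\label{T:msw}
Let $\kappa\in(8/3,4)$, $\gamma=\sqrt\kappa$ and $p=4/\kappa+1/2$. Draw an independent $\CLE_\kappa$ on a sample of $\QD(\ell)^\#$. The law of the decreasing sequence of loop lengths is absolutely continuous with respect to that of the ordered jumps of a spectrally positive $p$-stable process stopped on hitting $-\ell$. Given the lengths, the enclosed surfaces are independent quantum disks with these boundary lengths.
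\end{thm}

\section{Conformal Minkowski content on $\eta$}\label{s:mink}

In this section $\kappa\in(4,8)$ and $q\in\{L,R\}$ are fixed, and $S\subset\HH$ is compact. We often drop the subscript $\eta$.

\subsection{Existence of the one-sided content: proof of Theorem \ref{T:mink}}
The first lemma is \cite[Lemma 3.3]{PS}, stated there for $\kappa\le4$. We recall the argument, which also works for $\kappa<8$.

\begin{lemma}\label{L:onepoint}
There are $M\ge2$ and $b>0$ such that, for $z\in H_t$ with $\rho_t(z)\ge Mu$,
\[
u^{d-2}\,\P(\CR(z)<u,\ A^q(z)\mid\cF_t)=\tfrac12G_t(z)\big(1+O((u/\rho_t(z))^b)\big).
\]
\end{lemma}

\begin{proof}
By the Markov property and conformal covariance we may take $t=0$. Let $\theta_s$ be the value of $\arg(g_\cdot(z)-W_\cdot)$ when the conformal radius at $z$ has decreased by the factor $e^{-s}$. This is a diffusion in $(0,\pi)$, with a lifetime $\mathcal T$, and its exit point gives the side of $z$.

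The process $\1_{\mathcal T>s}e^{(2-d)s}\sin^{8/\kappa-1}\theta_s$ is a martingale. Under the law weighted by it, $\theta_s$ has density $\frac12c^*_\kappa\sin^{8/\kappa}\theta\,(1+O(e^{-bs}))$ for large $s$, uniformly in $\theta_0$ and $\theta$. See \cite[Section 2.3]{LW} and \cite[(40)]{LR}, which hold for all $\kappa<8$. Taking $s=\log(2\Im z/u)$, we get
\[
\P(\mathcal T>s,\ A^q(z))=e^{(d-2)s}\sin^{8/\kappa-1}\theta_0\;\frac{c^*_\kappa}2\int_0^\pi\P_\theta(A^q)\sin\theta\,d\theta\;\big(1+O(e^{-bs})\big).
\]
By reflection symmetry, the integral equals $1$.
\end{proof}

Next we show that the outer boundary of the hull carries no content.

\begin{lemma}\label{L:layer}
For each $t\ge0$,
\[
B_u(t):=u^{d-2}\Area\{z\in S\cap H_t:\dist(z,\eta([0,t]))\le u\}
\]
tends to $0$ in $L^1$ as $u\to0$.
\end{lemma}

\begin{proof}
The case $t=0$ is trivial, so fix $0<\eps<t$. Let $\tau=\tau_u(z)$ be the first time that $\eta$ is within distance $u$ of $z$. Every point counted in $B_u(t)$ satisfies $\tau\le t<T_z$. By \eqref{e:theta}, the contribution of the points with $\tau\ge t-\eps$ has upper limit at most $\Theta_t-\Theta_{t-\eps}$.

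The other points satisfy $T_z-\tau>\eps$. On $\{\tau<T_z\}$, the segment $(\eta(\tau),z]$ lies in $H_\tau$ and has length $u$. Its image under $g_\tau$ joins $W_\tau$ to $g_\tau(z)$. By the Beurling estimate, this image has diameter at most $C_S\sqrt u$. The strong Markov property then gives, on $\{\tau<T_z\}$,
\[
\P(T_z-\tau>\eps\mid\cF_\tau)\le\P\big(\dist(0,H_\eps)\le C_S\sqrt u\big).
\]
The right-hand side tends to $0$ with $u$, while $u^{d-2}\P(\tau<\infty)$ is bounded on $S$. So the contribution of these points tends to $0$ in $L^1$.

Since $\Theta$ is continuous and $\eps$ is arbitrary, $B_u(t)\to0$ in probability. Finally, $B_u(t)\le\hat m^u(S)$, which is bounded in $L^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:mink}]
Let $f$ be supported in $S$, with $|f|\le1$, and assume that $Mu<\min_S\Im z$. The distance from $z$ to the boundary of its bubble is at most $\CR(z)$, so $m^{q,u}\le\hat m^u$ on $S$. Hence the signed measure
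\[
\xi_u:=f\cdot(m^{q,u}-k_\kappa\hat m^u)
\]
satisfies $|\xi_u|\le(1+k_\kappa)\hat m^u|_S$. Since $\hat m^u(f)\to\hat m(f)$ almost surely and in $L^1$, it suffices to show that $\xi_u(\HH)\to0$ in $L^1$.

Up to a set of zero area, $K_t$ is the union of the bubbles cut out by time $t$. On such a bubble, the density of $\xi_u$ is determined by the bubble and its side. Thus $\xi_u(K_t)$ is $\cF_t$-measurable, and
\[
\E[\xi_u(\HH)\mid\cF_t]=\xi_u(K_t)+\Psi_u(t),\qquad\Psi_u(t):=\E[\xi_u(H_t)\mid\cF_t].
\]
By \eqref{e:euclid} and Lemma \ref{L:onepoint},
\[
|\Psi_u(t)|\le C\int_{S\cap H_t}G_t(z)\big(1\wedge(u/\rho_t(z))\big)^b\,dz+CB_{Mu}(t).
\]
We have $\E\int_{S\cap H_t}G_t\le\int_SG<\infty$. Dominated convergence and Lemma \ref{L:layer} therefore give $\Psi_u(t)\to0$ in $L^1$, for each $t\ge0$.

Fix times $0=t_0<\dots<t_n<t_{n+1}=\infty$. With $K_\infty=\HH$, set
\[
D_{j,u}=\hat m^u(S\cap K_{t_{j+1}}\setminus K_{t_j}).
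\]
Apply Davis' inequality to the martingale $(\E[\xi_u(\HH)\mid\cF_{t_j}])_j$. The terms $\Psi_u(t_j)$, including the initial value $\Psi_u(0)$, vanish in the limit. With $C$ independent of the times chosen, we obtain
\begin{equation}\label{e:davis}
\limsup_{u\to0}\E|\xi_u(\HH)|\le C\limsup_{u\to0}\E\Big(\sum_jD_{j,u}^2\Big)^{1/2}\le C\limsup_{u\to0}\Big(\E[\hat m^u(S)]\ \E\big[\max_jD_{j,u}\big]\Big)^{1/2}.
\end{equation}

For $j<n$, a point counted in $D_{j,u}$ lies in $H_{t_j}$ and within distance $u$ of $\eta([0,t_{j+1}])$. Hence
\[
D_{j,u}\le B_u(t_j)+u^{d-2}\Area\{z:\dist(z,\eta([t_j,t_{j+1}]))\le u\},
\]
and the right-hand side converges in probability to $\Theta_{t_{j+1}}-\Theta_{t_j}$. Also, $D_{n,u}=0$ if $S\subset K_{t_n}$. Take $t_n$ large and then the mesh small. For any given $\lambda>0$, this makes $\limsup_u\P(\max_jD_{j,u}>\lambda)$ as small as we wish. Since $\max_jD_{j,u}\le\hat m^u(S)$ is bounded in $L^2$, the right-hand side of \eqref{e:davis} can be made arbitrarily small.
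\end{proof}

\subsection{Approximation by powers of the conformal radius, and energy bounds}
For $0<\delta<(2-d)/2$, set
\[
\sigma^{q,\delta}(dz):=\delta\CR(z)^{d-2+\delta}\1_{A^q(z)}\,dz .
\]

\begin{propn}\label{P:abel}
As $\delta\to0$, we have $\sigma^{q,\delta}\to(2-d)m_\eta$ vaguely in probability. The measures $\sigma^{q,\delta}$ and $m_\eta$ satisfy $(\mathcal E_\beta)$ for every $\beta<d$.
\end{propn}

\begin{proof}
As in \cite{SSV,PS}, Fubini's theorem gives
\begin{equation}\label{e:abel}
\sigma^{q,\delta}=(2-d-\delta)\int_0^\infty\delta u^{\delta-1}m^{q,u}\,du .
\end{equation}
The part $u\ge1$ has density at most $\delta$. On $(0,1)$, the measure $\delta u^{\delta-1}du$ is a probability measure which concentrates at $0$ as $\delta\to0$. So the convergence follows from Theorem \ref{T:mink}.

For $u\ge\min_S\Im z$ the density of $m^{q,u}$ is bounded, and for smaller $u$ we have $m^{q,u}\le\hat m^u$ on $S$. Thus \eqref{e:twopoint} gives
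\[
\E[m^{q,u}(dz)\,m^{q,v}(dw)]\le C|z-w|^{d-2}\,dz\,dw\quad\text{on }S\times S,
\]
for all $u,v>0$. By \eqref{e:abel} the same bound holds for $\sigma^{q,\delta}$, uniformly in $\delta$. This proves $(\mathcal E_\beta)$ for these measures, and Fatou's lemma gives it for $m_\eta$.
\end{proof}

\section{Chaos on quantum disks}\label{s:disk}

In this section $\gamma\in(0,2)$ is arbitrary, and $X_a$ is as in \eqref{e:X}.

\begin{propn}\label{P:disk}
For $a\in(\gamma/2,2)$, the mean of $X_a$ under $\QD(1)^\#$ is
\begin{equation}\label{e:x}
x(a)=\frac{\gamma^2}{2(4-\gamma^2)}\,\Gamma\Big(\frac{\gamma a}2-\frac{\gamma^2}4\Big)\Big(\frac{\Gamma(1-\gamma^2/4)}{2\pi}\Big)^{2a/\gamma-1}.
\end{equation}
Moreover, $a\mapsto X_a$ is continuous from $(\gamma/2,2)$ to $L^1(\QD(1)^\#)$.
\end{propn}

\begin{proof}
Let $x(a)\in[0,\infty]$ denote the mean. Take non-negative, non-zero functions $F\in C_c(\HH)$ and $\chi\in C_c((0,\infty))$. We compute
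\[
I:=\LF\big[\chi(\ell_\phi(\HH))\,\cX_a^{\HH,\phi}(F)\big]
\]
in two ways. Write
\[
J=\int_0^\infty\chi(\ell)\,\ell^{2a/\gamma-2-4/\gamma^2}\,d\ell .
\]

For each $z\in\HH$, the image of Haar measure under $\psi\mapsto\psi(z)$ is a multiple of $(2\Im w)^{-2}dw$, and the multiple does not depend on $z$. The measure $\cX_a$ is transported by changes of coordinates, and $X_a$ scales like $\ell^{2a/\gamma}$. So (Q1) gives
\[
I=c_\gamma\,x(a)\,J\int F(z)(2\Im z)^{-2}dz,
\]
where $c_\gamma\in(0,\infty)$ does not depend on $a$.

On the other hand, Girsanov's theorem and \eqref{e:mean} give
\[
I=\int F(z)(2\Im z)^{\Delta(a)-2-a^2/2}|z|_+^{2a^2-2aQ}\int_\R e^{(a-Q)c}\,\E\big[\chi(e^{\gamma c/2}N_z)\big]\,dc\,dz .
\]
Substitute $\ell=e^{\gamma c/2}N_z$ and use $\frac2\gamma(a-Q)-1=\frac{2a}\gamma-2-\frac4{\gamma^2}$. The inner integral becomes $\frac2\gamma J\,\E[N_z^{\frac2\gamma(Q-a)}]$.

As $z\to i$, we have $\Gf(\cdot,z)-\Gf(\cdot,i)\to0$ uniformly on $\R$. So this moment, which is finite at $i$ by (Q2), is continuous at $i$. Letting $F$ concentrate at $i$ and using (Q2), we find
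\[
c_\gamma\,x(a)=\frac2\gamma\,2^{a(Q-a)}\,\E\big[N_i^{\frac2\gamma(Q-a)}\big]
=\frac2\gamma\Big(\frac{2\pi}{\Gamma(1-\gamma^2/4)}\Big)^{\frac2\gamma(Q-a)}\Gamma\Big(\frac{\gamma a}2-\frac{\gamma^2}4\Big).
\]
This proves \eqref{e:x} up to a factor depending only on $\gamma$. At $a=\gamma$, the reflection formula shows that the right-hand side of \eqref{e:x} is $\gamma^2/\big(4(4-\gamma^2)\sin\frac{\pi\gamma^2}4\big)$. This is the mean area in (Q3), so the factor is $1$.

Now let $a_n\to a$, and take $f_k\in C_c(\HH)$ increasing to $1$. By Lemma \ref{L:cont} for Lebesgue measure, there is a subsequence along which $\cX_{a_n}^{\HH,\phi}(f_k)\to\cX_a^{\HH,\phi}(f_k)$ for all $k$, $\LF$-almost everywhere. Along it, $\liminf X_{a_n}\ge X_a$ holds $\LF$-almost everywhere. By (Q1) and scaling, it also holds $\QD(1)^\#$-almost surely. Hence, along this subsequence,
\[
\E|X_{a_n}-X_a|=2\E(X_a-X_{a_n})_++x(a_n)-x(a)\to0
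\]
by dominated convergence. Since the sequence was arbitrary, continuity follows.
\end{proof}

Given $\alpha\in(\gamma/2,2)$ and small $\delta>0$, define
\begin{equation}\label{e:adelta}
a_\delta:=Q-\sqrt{(Q-\alpha)^2-2\delta},\qquad\text{so that}\qquad\Delta(a_\delta)=\Delta(\alpha)+\delta .
\end{equation}

\begin{propn}\label{P:lln}
Let $\alpha\in(\gamma/2,2)$ and $p=2\alpha/\gamma$. Let $(\ell_i)$ be positive numbers such that $N(\eps):=\#\{i:\ell_i\ge\eps\}$ satisfies $\eps^pN(\eps)\to Z\in[0,\infty)$ as $\eps\to0$. Let $\mathcal S_i$ be independent surfaces with laws $\QD(\ell_i)^\#$. Then, as $\delta\to0$,
\[
\delta\sum_iX_{a_\delta}(\mathcal S_i)\to\alpha(Q-\alpha)\,x(\alpha)\,Z\quad\text{in probability}.
\]
\end{propn}

\begin{proof}
Set $p_\delta=2a_\delta/\gamma$, so that $p_\delta-p\sim2\delta/(\gamma(Q-\alpha))$. The weights $w_i=\delta\ell_i^{p_\delta}$ satisfy $\max_iw_i\to0$ and
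\[
\sum_iw_i=\delta\int_0^\infty p_\delta\,\eps^{p_\delta-1}N(\eps)\,d\eps\to\tfrac\gamma2(Q-\alpha)\,pZ=\alpha(Q-\alpha)Z .
\]
By scaling, our sum equals $\sum_iw_iX_{a_\delta}(\mathcal S_i')$, where the $\mathcal S'_i$ are independent with law $\QD(1)^\#$. By Proposition \ref{P:disk}, replacing $X_{a_\delta}$ by $X_\alpha$ changes it by $o(1)$ in $L^1$.

Truncate $X_\alpha$ at a level $\lambda$. The truncated sum has variance at most $\lambda^2\max_iw_i\sum_iw_i$, which tends to $0$. The remainder has mean $\E(X_\alpha-\lambda)_+\sum_iw_i$. Letting $\delta\to0$ and then $\lambda\to\infty$ completes the proof.
\end{proof}

\begin{remark}
The function $x$ also accounts for the constant in \cite{PS}. It has a pole at $a=\gamma/2$, and $(\Delta(a)-\Delta(\gamma/2))\,x(a)\to2/(4-\gamma^2)$ as $a\downarrow\gamma/2$. This is the factor $2/(4-\kappa)$ found there for $\kappa=\gamma^2<4$. The constant for $\kappa=16/\gamma^2>4$ comes from the value of $x$ at the dual point $a=2/\gamma$.
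\end{remark}

\section{Chaos on the Minkowski content of non-simple SLE}\label{s:main}

Let $\kappa\in(4,8)$, $\gamma=4/\sqrt\kappa$ and $\alpha=2/\gamma=\sqrt\kappa/2$. Then $\alpha\in(\gamma/2,2)$, and
\[
\Delta(\alpha)=d,\qquad\frac{2\alpha}\gamma=\frac\kappa4,\qquad\alpha(Q-\alpha)=1,\qquad\alpha^2<d .
\]
In particular $\mu^\alpha_h[m_\eta]$ is well defined, by Proposition \ref{P:abel}. Formula \eqref{e:x} gives
\begin{equation}\label{e:xalpha}
x(\alpha)=\frac{4\pi}{\kappa-4}\Big(\frac{\Gamma(1-4/\kappa)}{2\pi}\Big)^{\kappa/4}=(2-d)\,C_\kappa .
\end{equation}

Fix $q$, and let $\phi$ and $\ft$ be as in Theorem \ref{T:dms}. Apply the strong law for Poisson processes at rational values of $\ft$, and use monotonicity. We get that, almost surely, for all $0\le r<s$,
\begin{equation}\label{e:count}
\eps^{\kappa/4}\#\{U\in\cU^q:T_U\in[r,s],\ \ell_\phi(U)\ge\eps\}\to\ft(s)-\ft(r).
\end{equation}
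Let $\Lambda$ be the image of the measure $d\ft$ under $\eta$.

\begin{propn}\label{P:wedge}
Almost surely, $\mu^\alpha_\phi[m_\eta]=C_\kappa\Lambda$ as measures on $\D_+$.
\end{propn}

\begin{proof}
Fix $f\in C_c(\D_+)$, extended by zero. Since $\Delta(a_\delta)=d+\delta$, we have
\begin{equation}\label{e:key}
\mu_\phi^{a_\delta}[\sigma^{q,\delta}](f)=\delta\sum_{U\in\cU^q}\cX_{a_\delta}^{U,\phi}(f).
\end{equation}
On $\D_+$, the field $\phi$ is a free boundary GFF plus a deterministic continuous function. By Proposition \ref{P:abel} and Lemma \ref{L:cont}, the left-hand side of \eqref{e:key} converges in probability to $(2-d)\mu^\alpha_\phi[m_\eta](f)$.

For the right-hand side, consider the measure on $[0,\infty)$
\[
\Pi_\delta:=\delta\sum_{U\in\cU^q}X_{a_\delta}(U,\phi)\,\boldsymbol\delta_{\ft(T_U)} .
\]
Condition on the Poisson process in Theorem \ref{T:dms} and apply Proposition \ref{P:lln}. This gives $\Pi_\delta([0,t])\to x(\alpha)t$ in probability, for each $t$. Choose a sequence $\delta\to0$ along which this holds almost surely for all rational $t$. Along this sequence, $\Pi_\delta$ converges vaguely to $x(\alpha)\,dt$, and its largest atom in any bounded interval tends to $0$.

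Take a random time $T$ such that $\overline{H_T}\cap\overline\D=\emptyset$. Bubbles cut out after $T$ do not contribute to \eqref{e:key}, and $f\circ\eta$ vanishes on $[T,\infty)$. The bubbles cut out by time $T$ are complementary components of the locally connected continuum $\eta([0,T])\cup\R\cup\{\infty\}$. So, for each $\eps>0$, only finitely many of them have diameter larger than $\eps$. By the statement on atoms, these contribute $o(1)$ both to \eqref{e:key} and to $\Pi_\delta$.

For each of the other bubbles, $\eta(T_U)\in\partial U$, and so $|f-f(\eta(T_U))|\le\omega_f(\eps)$ on $U$. Here $\omega_f$ is the modulus of continuity of $f$. Therefore
\[
\limsup_{\delta}\Big|\delta\sum_{U\in\cU^q}\cX_{a_\delta}^{U,\phi}(f)-\Pi_\delta(f\circ\eta\circ\ft^{-1})\Big|\le\omega_f(\eps)\,x(\alpha)\,\ft(T).
\]
As $\eps$ is arbitrary, the right-hand side of \eqref{e:key} converges to $x(\alpha)\Lambda(f)$ along our sequence. We conclude using \eqref{e:xalpha} and a countable dense family of functions $f$.
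\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Fix $T>0$, and work on the event $\mathcal A=\{\overline{K_T}\subset\frac12\D\}$. We first treat the field $\phi$.

Let $0<r<s<T$ be rational. By the additivity in \eqref{e:theta}, the set
\[
\eta([r,s])\cap\eta([0,r]\cup[s,\infty))
\]
has zero $m_\eta$-mass. It is determined by $\eta$, so by \eqref{e:mean} it has zero $\mu^\alpha_\phi[m_\eta]$-mass. By Proposition \ref{P:wedge} and Theorem \ref{T:dms}(c), it also has zero $\Lambda$-mass. Hence $\Lambda(\eta([r,s]))=\ft(s)-\ft(r)$. Using Proposition \ref{P:wedge} and $\Lambda(\R)=0$ again,
\[
\mu^\alpha_\phi[m_\eta](\eta([r,s]))=C_\kappa(\ft(s)-\ft(r)).
\]
The left-hand side is monotone in the interval and the right-hand side is continuous, so this extends to all $0<r<s<T$. With \eqref{e:count}, we obtain \eqref{e:main} for $\phi$ and for such $r,s$, on $\mathcal A$.

We now pass to $h$. Let $r_0,\eps_0>0$ be rational. On $\mathcal A\cap\{\dist(0,H_{r_0})>\eps_0\}$, the statement for $r_0<r<s<T$, including the existence of the lengths and of the limits, involves the field only in
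\[
\HH\cap\{\eps_0/2<|z|<3/4\}.
\]
By the Cameron--Martin theorem, the restrictions of $\phi$ and $h$ to this set have equivalent laws. Both fields are independent of $\eta$, and $\dist(0,H_{r_0})>0$ almost surely. So, almost surely on $\mathcal A$, \eqref{e:main} holds for $h$ and all $0<r<s<T$.

It remains to remove $\mathcal A$. Replace $\eta$ by $\eta/\lambda$ and $h$ by $h(\lambda\,\cdot)+Q\log\lambda$. This leaves the lengths of bubbles unchanged. It also leaves the chaos unchanged, because $m_\eta$ scales with exponent $d=\Delta(\alpha)$. Next, adding a constant $c$ to the field multiplies the chaos by $e^{\alpha c}$, and multiplies the limits in \eqref{e:main} by $(e^{\gamma c/2})^{\kappa/4}=e^{\alpha c}$. By the scale invariance of $\eta$, and of $h$ modulo constants, the result therefore holds on $\{\overline{K_T}\subset\frac\lambda2\D\}$ for every $\lambda$. We let $\lambda\to\infty$ and then $T\to\infty$.
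\end{proof}

\section{Chaos on the CLE carpet}\label{s:cle}

Now let $\kappa\in(8/3,4)$ and $\gamma=\sqrt\kappa$, and let $d$ and $\alpha$ be as in Theorem \ref{T:cle}. Then $\alpha\in(\gamma/2,2)$, $\Delta(\alpha)=d$ and $p:=2\alpha/\gamma=4/\kappa+1/2$. Since
\[
\alpha(Q-\alpha)=\frac{8+\kappa}{16},\qquad 2-d=\frac{(8-\kappa)(3\kappa-8)}{32\kappa},
\]
formula \eqref{e:x} gives
\[
c_\star:=\alpha(Q-\alpha)\,x(\alpha)=(2-d)\,C'_\kappa .
\]
Set $\sigma^\delta(dz)=\delta\CR(z)^{d-2+\delta}dz$. In this setting the existence of the content is not available beforehand, and we will deduce it from Proposition \ref{P:lln}.

\begin{lemma}\label{L:cleenergy}
As $\delta\to0$, the intensity of $\sigma^\delta$ has a density converging locally uniformly to a positive multiple of $(\Im z)^{d-2}$. For small $\delta$, the measures $\sigma^\delta$ satisfy $(\mathcal E_\beta)$ for some $\beta>\alpha^2/2$.
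\end{lemma}

\begin{proof}
By \cite{SSW}, for a $\CLE_\kappa$ in a simply connected domain $D$ and for $\lambda>d-2$,
\[
\E[\CR(z)^\lambda]=\CR(z,D)^\lambda\,\frac{-\cos(4\pi/\kappa)}{\cos\big(\pi\sqrt{(1-4/\kappa)^2-8\lambda/\kappa}\big)} .
\]
This has a simple pole at $\lambda=d-2$, which gives the first claim.

Construct the CLE from a Brownian loop soup \cite{SW}. Let $z\neq w$ lie in a compact set $S\subset\HH$. Take disjoint discs in $\HH$ centred at $z$ and $w$, of radius $c_S|z-w|$. The Brownian loops contained in these discs define two independent CLEs. The domain enclosed by the loop around $z$ in the small CLE is contained in the corresponding domain of the original CLE, and likewise for $w$. As $d-2+\delta<0$, we get
\[
\E[\sigma^\delta(dz)\sigma^\delta(dw)]\le C|z-w|^{2d-4}\,dz\,dw .
\]
So $(\mathcal E_\beta)$ holds for $\beta<2d-2$. Finally,
\[
2d-2-\frac{\alpha^2}2=\frac2\kappa+\frac{5\kappa}{32}-\frac12>0. \qedhere
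\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:cle}]
\emph{Step 1: total masses.} Consider the following property of a random field $\phi$ together with the CLE. The limit
\[
Z_\phi:=\lim_{\eps\to0}\eps^p\#\{U\in\cU:\ell_\phi(U)\ge\eps\}
\]
exists and is finite almost surely, and
\begin{equation}\label{e:total}
\delta\sum_{U\in\cU}X_{a_\delta}(U,\phi)\to c_\star Z_\phi\quad\text{in probability}.
\end{equation}
It holds for $\QD(\ell)^\#$. Indeed, $Z_\phi$ exists by Theorem \ref{T:msw} and the strong law for the jumps of a stable process, and \eqref{e:total} follows from Proposition \ref{P:lln}.

The property depends only on the decorated surface. It is preserved under absolutely continuous changes of law, and under adding a random constant to the field. By (Q1) and the conformal invariance of CLE, it therefore holds for every independent field whose law is absolutely continuous with respect to $\LF$.

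From now on, let $\phi=h-2Q\log|\cdot|_+$. For $F\in C_c^\infty(\HH)$, the law of $\phi+F$ plus an independent Gaussian constant is absolutely continuous with respect to $\LF$, by the Cameron--Martin theorem. So the property holds for both $\phi$ and $\phi+F$. Subtracting the two instances of \eqref{e:total} gives
\begin{equation}\label{e:diff}
\mu_\phi^{a_\delta}[\sigma^\delta](e^{a_\delta F}-1)\to c_\star(Z_{\phi+F}-Z_\phi)\quad\text{in probability}.
\end{equation}

\emph{Step 2: existence of the content.} By Lemma \ref{L:cleenergy} and Lemma \ref{L:cont}(ii), the convergence in \eqref{e:diff} also holds in $L^1$. Take conditional expectations given $\cC$, and use \eqref{e:mean}. With
\[
v_a(z)=(2\Im z)^{-a^2/2}|z|_+^{2a^2-2aQ},
\]
we find that $\sigma^\delta\big(v_{a_\delta}(e^{a_\delta F}-1)\big)$ converges in $L^1$.

The intensities of the $\sigma^\delta$ are locally bounded, so we may replace $a_\delta$ by $\alpha$ here. Every non-negative $g\in C_c(\HH)$ is a uniform limit of functions $v_\alpha(e^{\alpha F}-1)$ with supports in a fixed compact set. Hence $\sigma^\delta(g)$ converges in $L^1$ for every $g\in C_c(\HH)$. It follows that $\sigma^\delta$ converges vaguely in probability to a random measure $(2-d)m_\cC$. By Lemma \ref{L:cleenergy}, its intensity is a positive multiple of $(\Im z)^{d-2}dz$.

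Set $\Lambda:=\mu_\phi^\alpha[m_\cC]/C'_\kappa$. By Lemma \ref{L:cont}(i) and \eqref{e:diff}, for each $F\in C^\infty_c(\HH)$, almost surely,
\begin{equation}\label{e:Z}
Z_{\phi+F}-Z_\phi=\Lambda(e^{\alpha F}-1).
\end{equation}

\emph{Step 3: local counts.} Let $B$ be a closed rectangle in $\HH$. The intensity of $\Lambda$ has a density, so $\Lambda(\partial B)=0$ almost surely. Set
\[
N^B(\eps)=\#\{U:z_U\in B,\ \ell_\phi(U)\ge\eps\}.
\]
Take $F_\pm\in C_c^\infty(\HH)$ with values in $[0,1]$, such that $F_-$ is supported in the interior of $B$ and $F_+=1$ in a neighbourhood of $B$. By the local finiteness of CLE, all but finitely many $U$ satisfy
\[
\sup_{\overline U}F_-\le\1_B(z_U)\le\inf_{\overline U}F_+ .
\]
For these $U$ we have
\[
\ell_{\phi+F_-}(U)\le e^{\frac\gamma2\1_B(z_U)}\ell_\phi(U)\le\ell_{\phi+F_+}(U).
\]
Put $\lambda=e^{-\gamma/2}$. By \eqref{e:Z}, every limit point of $\eps^p(N^B(\lambda\eps)-N^B(\eps))$ as $\eps\to0$ lies between $\Lambda(e^{\alpha F_-}-1)$ and $\Lambda(e^{\alpha F_+}-1)$. Let $F_\pm$ approach $\1_B$ along sequences. Since $e^\alpha=\lambda^{-p}$, we get, almost surely,
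\[
\eps^p\big(N^B(\lambda\eps)-N^B(\eps)\big)\to(\lambda^{-p}-1)\Lambda(B).
\]
Summing over the scales $\lambda^{-k}\eps$, $k\ge1$, yields $\eps^pN^B(\eps)\to\Lambda(B)$.

This holds simultaneously for all rational rectangles, which proves the vague convergence for the field $\phi$. Since $\phi=h$ on $\D_+$, and only finitely many loops join a compact subset of $\D_+$ to the unit circle, it holds for $h$ on $\D_+$. The scaling argument at the end of Section \ref{s:main} extends it to $\HH$, because $\Delta(\alpha)=d$ and $\gamma p/2=\alpha$.
\end{proof}

\end{document}
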